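\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{\bf A counting proof of the condensation of Bethe roots\\ in the XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the real Bethe roots of the ground state and of the
particle-hole states of the XXZ chain condense, for every anisotropy $\De>-1$ and
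every magnetisation. It rests on one inequality at finite length $L$, valid for
arbitrary real roots: their distribution is, up to a constant factor, as close to
the limiting one as their quantum numbers are to being uniform. This gives the rate
$1/L$, including for the isotropic chain at half filling. We also give short proofs
of Kozlowski's results on existence, uniqueness and the all-order expansion of the
counting function.
\end{abstract}

\section*{Introduction}

The periodic XXZ chain on an even number $L$ of sites has the Hamiltonian
\[
H=J\sum_{a=1}^{L}\big(\sigma^x_a\sigma^x_{a+1}+\sigma^y_a\sigma^y_{a+1}
+\De\,\sigma^z_a\sigma^z_{a+1}\big),\qquad J>0 .
\]
It conserves the number $N$ of down spins. Throughout, $\De>-1$, $1\le N\le L/2$ and
$D=N/L$. Put
\[
k_\beta(\la)=\begin{cases}
\dfrac{\sin 2\beta}{\pi(\cosh 2\la-\cos 2\beta)} & \text{if }\De=\cos\zeta,\ 0<\zeta<\pi,\\[3mm]
\dfrac{\beta}{\pi(\la^2+\beta^2)} & \text{if }\De=1,\text{ in which case we set }\zeta=1,\\[3mm]
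\dfrac{\sinh 2\beta}{\pi(\cosh 2\beta-\cos 2\la)} & \text{if }\De=\cosh\zeta,\ \zeta>0 .
\end{cases}
\]
Let $K=k_\zeta$, and let $\p$ and $\theta$ be the odd functions with
$\p'=2\pi k_{\zeta/2}$ and $\theta'=2\pi K$. The counting function of
$\la_1,\dots,\la_N\in\R$ is
\begin{equation}\label{xi}
\xi(\la)=\frac{\p(\la)}{2\pi}-\frac1{2\pi L}\sum_{b=1}^N\theta(\la-\la_b).
\end{equation}
The Bethe Ansatz \cite{Be,Or} builds eigenvectors of $H$ from solutions of the
logarithmic Bethe equations
\begin{equation}\label{BE}
\xi(\la_a)=s_a,\qquad s_a=\frac1L\Big(\ell_a-\frac{N+1}2\Big),\qquad
\ell_a\in\mathbb Z,\quad a=1,\dots,N .
\end{equation}
Yang and Yang \cite{YY1} proved that the ground state of the sector $N$ comes from a
real solution with $\ell_a=a$. A \emph{particle-hole state} with $n$ pairs has
$\ell_a=a$ except that $\ell_{h_j}=p_j$ for $j=1,\dots,n$. Here the $h_j$ are distinct
elements of $\{1,\dots,N\}$ and the $p_j$ are distinct integers outside this set. When
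$\De>1$ we always assume, as in \cite{Ko}, that $|p_j|\le C_0L$ for a fixed $C_0$.

Since Hulth\'en \cite{Hu}, computations in the thermodynamic limit have used the
property that the roots fill an interval $[-q,q]$ with a density $\rho$, where
\begin{equation}\label{Lieb}
\rho(\la)+\int_{-q}^qK(\la-\mu)\rho(\mu)\,\dd\mu=\frac{\p'(\la)}{2\pi},
\qquad \int_{-q}^q\rho(\mu)\,\dd\mu=D .
\end{equation}
For $D\in[0,1/2]$ this system has a unique solution with $q\in[0,\infty]$ if $\De\le1$
and $q\in[0,\pi/2]$ if $\De>1$ \cite{YY2}. We write $\nu_D$ for the measure
$\rho(\la)\mathbf 1_{[-q,q]}(\la)\,\dd\la$.

Dorlas and Samsonov \cite{DS} proved this condensation property for $\De\le0$ and for
large $\De$. Kozlowski \cite{Ko} proved it for all $\De>-1$, including particle-hole
states. His proof first bounds the roots, then extracts a convergent subsequence of
counting functions, excludes sign changes of the derivative of the limit, and identifies
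the limit through a non-linear integral equation. Half filling needs a separate argument.
Duminil-Copin, Kozlowski, Krachun, Manolescu and Tikhonovskaia \cite{DKKMT} later found
a shorter route for $\ell_a=a$ (their $\De$ is our $-\De$). They apply Brouwer's theorem
to symmetric, ordered configurations interlaced with the quantiles of $\nu_D$. For
$\De\neq1$ this produces one solution which condenses at rate $1/L$. At $\De=1$ they take
a limit in $\De$ and obtain the rate $\log L/L$ for $N\le L/2-C(\log L)^2$.

We prove the following statement. Its version for particle-hole states is
Theorem~\ref{thm:dens}.

\begin{theorem*}
Let $\De>-1$. There is a constant $C$ such that, for all $N\le L/2$, every real solution
of \eqref{BE} with $\ell_a=a$ satisfies
\[
\sup_{\la\in\R}\Big|\frac1L\#\{a:\la_a\le\la\}-\nu_{N/L}\big((-\infty,\la]\big)\Big|\le\frac CL .
\]
If $L\to\infty$ and $N/L\to D_*\in[0,1/2]$, then
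$\frac1L\sum_{a}f(\la_a)\to\int f\,\dd\nu_{D_*}$ for every bounded continuous $f$.
\end{theorem*}

The idea is as follows. Let $\xi_0$ be the odd primitive of $\rho$, let $w=\xi-\xi_0$,
and let $g$ be the error in the distribution function of the roots. Then $w=-K*g$.
Because $\xi_0$ is increasing, counting quantum numbers gives
$\|g\|_\infty\le\|w\|_\infty+O(1/L)$, whether or not $\xi$ is monotone. If $|\De|<1$,
then $\|K\|_1<1$ and the proof is over. If $\De\ge1$, then $\|K\|_1=1$, and we use the
same count once more near a maximum of $w$. No compactness, ordering, symmetry or bound
on the roots is needed.

Comparing the roots with the quantiles of $\nu_D$ in the uniform norm is the idea of
\cite{DKKMT}, and our case $|\De|<1$ is close in spirit to their interlacing estimate.
What we add is an \emph{a priori} bound on all solutions, and the local argument for
$\De\ge1$. The positive resolvent of Section~\ref{sec:thermo} and the action of
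Section~\ref{sec:exist} are due to Yang and Yang \cite{YY1,YY2}. The use of the action
beyond its convex regime, and the bootstrap of Section~\ref{sec:all}, come from \cite{Ko}.
Euler--Maclaurin summation is a classical tool for finite-size corrections \cite{WE}.

Section~\ref{sec:thermo} constructs $\xi_0$, and Section~\ref{sec:exist} shows that real
solutions exist. Section~\ref{sec:count} proves the main inequality and deduces uniqueness
and the all-order expansion. Section~\ref{sec:dens} deduces condensation.
\emph{The proof of the theorem above consists of Sections~\ref{sec:thermo},
\ref{sec:lead} and~\ref{sec:dens} only.} The two results of Yang and Yang quoted above
serve only to identify the solution and the limit that we study.

\section{The thermodynamic counting function}\label{sec:thermo}

\subsection{The kernels}

Let $I=\R$ if $\De\le1$ and $I=[-\pi/2,\pi/2]$ if $\De>1$. We write
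\[
(k*f)(\la)=\int_Ik(\mu)f(\la-\mu)\,\dd\mu,\qquad \|k\|_1=\int_I|k|,\qquad
\widehat k(t)=\int_Ik(\mu)e^{-it\mu}\,\dd\mu ,
\]
with $t\in\R$ and $t\in2\mathbb Z$ respectively. The classical transforms are
\[
\widehat k_\beta(t)=\frac{\sinh((\pi/2-\beta)t)}{\sinh(\pi t/2)}\quad(|\De|<1),
\qquad\qquad \widehat k_\beta(t)=e^{-\beta|t|}\quad(\De\ge1).
\]
The kernel $K$ is even, and both $K$ and $\widehat K$ have the sign of $\De$. Hence
\begin{equation}\label{mass}
\|K\|_1=|1-2\zeta/\pi|<1\quad(|\De|<1),\qquad\qquad\|K\|_1=1\quad(\De\ge1).
\end{equation}
Put $\chi=1-\zeta/\pi$ if $|\De|<1$ and $\chi=1$ if $\De=1$. For $\De\le1$ we then have
$\p(+\infty)=\pi\chi$ and $\int K=2\chi-1$.

Let $\rho_\infty(\la)=1/(2\zeta\cosh(\pi\la/\zeta))$ if $\De\le 1$, and let $\rho_\infty$
be the $\pi$-periodisation of this function if $\De>1$. Then
$\widehat\rho_\infty=1/(2\cosh(\zeta t/2))=\widehat k_{\zeta/2}/(1+\widehat K)$. So
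$\xi_\infty(\la)=\int_0^\la\rho_\infty$ satisfies $\xi_\infty+K*\xi_\infty=\p/2\pi$.

For $\De>0$ define the even kernel $R$ by
\[
\widehat R=\frac{\widehat K}{1+\widehat K}
=\widehat\rho_\infty\cdot\frac{\widehat K}{\widehat k_{\zeta/2}} .
\]
The last fraction is $e^{-\zeta|t|/2}$ or $\sinh((\pi/2-\zeta)t)/\sinh((\pi-\zeta)t/2)$.
Up to a dilation, it is the transform of a positive kernel $k_\beta$. Therefore $R>0$ and
$\|R\|_1=\widehat R(0)\le1/2$, with equality if $\De\ge1$. The operator $\id-R\,*$ inverts
$\id+K*$ on bounded functions if $\De\le1$. If $\De>1$, it does so on sums of a linear and
a $\pi$-periodic function, since an even kernel multiplies a linear function by its mass.

\subsection{A fixed point characterisation}

We use two step functions. If $\De\le1$, both $\sigma$ and $\widetilde\sigma$ equal $1/2$
on $[0,\infty)$ and $-1/2$ on $(-\infty,0)$. If $\De>1$,
\[
\sigma(\la)=\Big\lfloor\frac\la\pi\Big\rfloor+\frac12,\qquad
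\widetilde\sigma(t)=\Big\lfloor\frac t{1-D}\Big\rfloor+\frac12 .
\]
In all cases $K*\sigma=\theta/2\pi$. For $D\in[0,1/2]$ put
\[
T(t)=\int_{-D/2}^{D/2}\widetilde\sigma(t-s)\,\dd s .
\]
If $\De\le1$, then $T(t)=\max(-D/2,\min(t,D/2))$. If $\De>1$, this formula holds for
$|t|\le(1-D)/2$, and $T(t+1-D)=T(t)+D$; here we use $D\le1-D$. Thus $T$ is odd,
non-decreasing and $1$-Lipschitz, and so is $t\mapsto t-T(t)$.

Let $\mathcal C$ be the set of continuous, odd, non-decreasing functions on $\R$ which are
bounded if $\De\le1$, and which satisfy $f(\la+\pi)=f(\la)+1-D$ if $\De>1$. It is complete
for the uniform distance.

\begin{lemma}\label{lem:xi0}
There is a unique $\xi_0\in\mathcal C$ such that
\begin{equation}\label{fix}
\xi_0=\p/2\pi-K*(T\circ\xi_0).
\end{equation}
It is smooth in $\la$, and Lipschitz in $D$ locally uniformly in $\la$. Its derivative
$\rho=\xi_0'$ satisfies
\begin{equation}\label{pos}
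\rho\ge k_{\zeta/2}>0\quad(\De\le0),\qquad\qquad\rho\ge\rho_\infty>0\quad(\De>0).
\end{equation}
The equation $\xi_0(q)=D/2$ defines $q$, and $(q,\rho)$ solves \eqref{Lieb}. If $\De>1$,
then $q\le\pi/2$. If $\De\le1$, then $\xi_0(+\infty)=D/2+\chi(1/2-D)$, so that $q=\infty$
exactly when $D=1/2$.
\end{lemma}

\begin{proof}
For $\De\le0$, the map $f\mapsto\p/2\pi-K*(T\circ f)$ preserves $\mathcal C$, because
$-K\ge0$. It is a contraction by \eqref{mass}. For $\De>0$, write \eqref{fix} as
$\xi_0+K*\xi_0=\p/2\pi+K*(\xi_0-T\circ\xi_0)$ and apply $\id-R\,*$. This gives the
equivalent equation
\[
\xi_0=\xi_\infty+R*(\xi_0-T\circ\xi_0).
\]
Its right side defines a map of $\mathcal C$ into itself, which is a contraction of ratio
at most $1/2$. (For $\De>1$ the increment over a period is $\frac12+\frac12(1-2D)=1-D$.)
This proves existence and uniqueness.

The ratios do not depend on $D$, and both maps are Lipschitz in $D$ on bounded sets; for
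$\De>1$ we let them act on the periodic function $f(\la)-(1-D)\la/\pi$. So the fixed point
is Lipschitz in $D$. It is smooth by \eqref{fix}. The function $\xi_0-\p/2\pi$,
respectively $\xi_0-\xi_\infty$, is non-decreasing, which is \eqref{pos}.

If $\De>1$, then $\xi_0(\pi/2)=(1-D)/2\ge D/2$. If $\De\le1$, the number $x=\xi_0(+\infty)$
solves $x+(2\chi-1)T(x)=\chi/2$. The inequality $x<D/2$ would give $T(x)=x$ and $x=1/4$,
which is absurd. So $T(x)=D/2$, and this gives the stated value. Finally, $(T\circ\xi_0)'$
equals $\rho$ on $[-q,q]$ (modulo $\pi$ if $\De>1$) and vanishes elsewhere. Differentiating
\eqref{fix} therefore gives \eqref{Lieb}.
\end{proof}

Integrating \eqref{Lieb} and using oddness, we also have
\begin{equation}\label{xi0int}
\xi_0(\la)=\frac{\p(\la)}{2\pi}-\frac1{2\pi}\int_{-q}^q\theta(\la-\mu)\rho(\mu)\,\dd\mu .
\end{equation}

\section{Solvability of the logarithmic Bethe equations}\label{sec:exist}

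The next statement contains the existence result of \cite[Section 2]{Ko}.

\begin{prop}\label{prop:exist}
Let $\ell_1,\dots,\ell_N$ be distinct integers. If $\De\le1$, assume that they lie in
$[1-M,N+M]$ for some $M<\chi(L/2-N+1)$. Then \eqref{BE} has a real solution. It is unique
if $\De\le0$.
\end{prop}

\begin{proof}
Let $P$ and $\Theta$ be the even primitives of $\p/2\pi$ and $\theta/2\pi$. The real
solutions are the critical points of
\[
S(\mu)=\sum_a\big(P(\mu_a)-s_a\mu_a\big)-\frac1{2L}\sum_{a,b}\Theta(\mu_a-\mu_b),
\qquad\mu\in\R^N .
\]
It suffices to show that $S\to+\infty$ at infinity. If $\De>1$, both $P(t)$ and $\Theta(t)$
are $t^2/2\pi+O(1)$. Since $\sum_{a,b}(\mu_a-\mu_b)^2\le2N|\mu|^2$, we get
$S(\mu)\ge(1-D)|\mu|^2/2\pi-O(1+|\mu|)$.

If $\De\le1$, then $P(t)=\chi|t|/2+o(|t|)$ and $\Theta(t)=(\chi-\frac12)|t|+o(|t|)$.
Decomposing the piecewise linear part of $S$ into level sets gives
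\[
S(\mu)=\frac1L\sum_\pm\int_0^\infty e_\pm\big(\{a:\pm\mu_a>t\}\big)\,\dd t+o(|\mu|),
\]
where, for a set $A$ of $m$ indices,
\[
e_\pm(A)=\frac{\chi mL}2-\Big(\chi-\frac12\Big)m(N-m)\mp L\sum_{a\in A}s_a .
\]
The $\ell_a$ being distinct, $\pm L\sum_{a\in A}s_a\le mM+m(N-m)/2$. Hence
$e_\pm(A)\ge m\big[\chi(L/2-N+m)-M\big]>0$ for $m\ge1$, and $S$ grows at least linearly.

If $\xi_\mu$ is the counting function of $\mu$, the Hessian form of $S$ at $\mu$ is
\begin{equation}\label{hess}
\sum_ak_{\zeta/2}(\mu_a)u_a^2-\frac1{2L}\sum_{a,b}K(\mu_a-\mu_b)(u_a-u_b)^2
=\sum_a\xi_\mu'(\mu_a)u_a^2+\frac1L\sum_{a,b}K(\mu_a-\mu_b)u_au_b .
\end{equation}
For $\De\le0$ the left side is positive definite, which gives uniqueness.
\end{proof}

\section{Large-$L$ behaviour of the counting function}\label{sec:count}

\subsection{The main inequality}\label{sec:lead}

Let $\la_1,\dots,\la_N$ be arbitrary real numbers. Let $\xi$ be their counting function,
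and put $s_a=\xi(\la_a)$. Take $\xi_0$ and $T$ at $D=N/L$, and define
\[
F(\la)=\frac1L\sum_a\sigma(\la-\la_a),\qquad
G(t)=\frac1L\sum_a\widetilde\sigma(t-s_a),\qquad \eta=\|G-T\|_\infty>0 .
\]
Thus $\eta$ measures how far the $s_a$ are from being uniform on $[-D/2,D/2]$. Put
\[
g=F-T\circ\xi_0,\qquad w=\xi-\xi_0 .
\]
The function $g$ is bounded, and it is $\pi$-periodic if $\De>1$. By \eqref{xi},
$\xi=\p/2\pi-K*F$. Subtracting \eqref{fix} gives
\begin{equation}\label{wg}
w=-K*g .
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $C_\De$, depending only on $\De>-1$, such that
\[
\|w\|_\infty\le\|g\|_\infty\le C_\De\,\eta .
\]
\end{theorem}

\begin{proof}
Put $\eps=\|g\|_\infty$. By \eqref{wg} and \eqref{mass},
$\|w\|_\infty\le\|K\|_1\eps\le\eps$. We first show that, for every $\la$,
\begin{equation}\label{count}
T\Big(\inf_{\nu>\la}\xi(\nu)\Big)-\eta\ \le\ F(\la)\ \le\
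T\Big(\sup_{\nu\le\la}\xi(\nu)\Big)+\eta .
\end{equation}
Let $t$ be the supremum. If $\la_a\le\la$, then $s_a\le t$. When $\De>1$ the same holds for
the translates $\la_a+k\pi$, at which $\xi$ equals $s_a+k(1-D)$. So
$\sigma(\la-\la_a)\le\widetilde\sigma(t-s_a)$ for each $a$, and
$F(\la)\le G(t)\le T(t)+\eta$. In the same way $F(\la)\ge G(t)\ge T(t)-\eta$ for every $t$
smaller than the infimum. This proves \eqref{count}.

\medskip\noindent$\bullet$ \textbf{The case $|\De|<1$.}
Since $\xi_0$ is increasing, the supremum in \eqref{count} is at most
$\xi_0(\la)+\|w\|_\infty$, and the infimum is at least $\xi_0(\la)-\|w\|_\infty$. As $T$ is
non-decreasing and $1$-Lipschitz,
\[
\eps\le\|w\|_\infty+\eta\le\|K\|_1\eps+\eta,\qquad\text{so that}\qquad
\eps\le\frac{\eta}{1-\|K\|_1}.
\]

\noindent$\bullet$ \textbf{The case $\De\ge1$.}
Now $K$ is a positive probability density on $I$. We may assume $\eps>6\eta$. Replacing
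each $\la_a$ by $-\la_a$ preserves $\eta$ and turns $g(\la)$ into $-g(-\la)$ away from the
jumps, so we may also assume $\eps=\sup g$. We shall find a point where $w$ is almost
$\eps$. By \eqref{wg}, $g$ must be almost $-\eps$ around that point, and \eqref{count} will
forbid this.

\smallskip\noindent\emph{A point where $w$ is large.}
Choose $\mu_0$ with $g(\mu_0)\ge\eps-\eta$. The upper bound in \eqref{count} gives
$\sup_{\nu\le\mu_0}\xi(\nu)\ge\xi_0(\mu_0)+\eps-2\eta$. Hence there is $x\le\mu_0$ with
\begin{equation}\label{big}
w(x)\ge\eps-3\eta\ge\eps/2 .
\end{equation}
If $\De=1$, then $F\le D/2$. So $T(\xi_0(\mu_0))\le D/2-\eps/2$, and therefore
\begin{equation}\label{edge}
\xi_0(x)\le D/2-\eps/2 .
\end{equation}

\noindent\emph{A lower bound on $g$ near $x$.}
Let $\delta=\min(1,1/(2\|K'\|_1))$ and $\gamma=\xi_0(x+\delta)-\xi_0(x)$. Since
$|w'|\le\|K'\|_1\eps$, \eqref{big} shows that $w\ge0$ on $[x-\delta,x+\delta]$. Let
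$\mu\in[x-\delta,x]$ and $\nu>\mu$. If $\nu\le x+\delta$, then $\xi(\nu)\ge\xi_0(\mu)$.
Otherwise $\xi(\nu)\ge\xi_0(x+\delta)-\eps\ge\xi_0(\mu)+\gamma-\eps$. The lower bound in
\eqref{count} thus gives $g(\mu)\ge-\eps+\min(\gamma,\eps)-\eta$. We claim that
\begin{equation}\label{gain}
g\ge-\eps+c\,\eps-\eta\qquad\text{on }[x-\delta,x],
\end{equation}
with $c>0$ depending only on $\De$.

Suppose $\De>1$. As $w(x)>0$, the function $g$ takes a negative value. Its oscillation is
at most $D$, because $F$ and $T\circ\xi_0$ are non-decreasing and both gain $D$ over a
period. So $\eps\le1$, and \eqref{pos} gives $\gamma\ge(\delta\min\rho_\infty)\,\eps$. This
proves \eqref{gain}.

Suppose $\De=1$. If $\xi_0(x)\le-D/2+\eps/2$, then $F\ge-D/2$ gives $g\ge-\eps/2$ on
$(-\infty,x]$, and \eqref{gain} holds. Otherwise \eqref{edge} gives
$|\xi_0(x)|\le1/4-\eps/2$. We have $\rho\ge\rho_\infty$, $\xi_\infty(+\infty)=1/4$ and
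$\frac12e^{-\pi|\la|}\le\rho_\infty(\la)\le e^{-\pi|\la|}$. Hence
\[
\frac\eps2\le\frac14-\xi_\infty(|x|)\le\frac{e^{-\pi|x|}}\pi,\qquad\text{and so}\qquad
\gamma\ge\frac\delta2e^{-\pi(|x|+\delta)}\ge\frac\delta2e^{-\pi\delta}\,\eps .
\]
This proves \eqref{gain} again.

\smallskip\noindent\emph{End of the proof.}
Let $\kappa=\int_0^\delta K$. By \eqref{big}, \eqref{wg} and \eqref{gain},
\[
\eps-3\eta\le w(x)=-\int_IK(t)g(x-t)\,\dd t\le(1-\kappa)\eps+\kappa(\eps-c\,\eps+\eta).
\]
Therefore $\eps\le4\eta/(\kappa c)$.
\end{proof}

Let $\zeta_0=\min(\zeta,\pi-\zeta)$ if $|\De|<1$ and $\zeta_0=\zeta$ otherwise, so that $K$
is holomorphic for $|\mathrm{Im}\,\la|<\zeta_0$. Fix $0<\tau<\zeta_0$ and put
$\mathcal S=\{\la:|\mathrm{Im}\,\la|\le\tau\}$.

\begin{cor}\label{cor:lead}
For every real solution of \eqref{BE} with $n$ particle-hole pairs,
\[
\|g\|_\infty+\sup_{\mathcal S}|w|+\max_a|\xi_0(\la_a)-s_a|\le C\,\frac{n+1}L .
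\]
The constant depends only on $\De$, $\tau$ and, if $\De>1$, on $C_0$.
\end{cor}

\begin{proof}
If $\ell_a=a$, the $s_a$ are the midpoints of the $N$ equal cells of $[-D/2,D/2]$, so
$\eta=1/2L$. Replacing $h_j$ by $p_j$ changes $G$ by at most $1/L$ if $\De\le1$. If $\De>1$,
it changes $G$ by at most $\frac1L\big(1+\frac{|p_j-h_j|}{L-N}\big)\le(2C_0+2)/L$. Hence
$\eta\le C(n+1)/L$, and Theorem~\ref{thm:main} bounds $g$. The formula
$w(\la)=-\int_IK(\la-\mu)g(\mu)\,\dd\mu$ continues $w$ holomorphically to $\mathcal S$ and
bounds it there. Finally, $\xi_0(\la_a)-s_a=-w(\la_a)$.
\end{proof}

\subsection{Uniqueness and monotonicity}\label{sec:uniq}

For the rest of Section~\ref{sec:count} we work in the regime of \cite[Section 3]{Ko}:
\begin{equation}\label{H}
n\text{ is fixed},\qquad L\to\infty,\qquad D=N/L\to D_*,\qquad D_*<1/2\ \text{ if }\De\le1 .
\end{equation}
Constants do not depend on $L$. By Lemma~\ref{lem:xi0}, $q$ stays bounded, and $\rho$ is
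bounded below by a positive constant on each compact set. Corollary~\ref{cor:lead} and
Cauchy's estimate give $\xi'=\rho+O(1/L)$ on $\R$. So $\xi'>0$ on any fixed compact set once
$L$ is large.

\begin{prop}\label{prop:uniq}
Assume \eqref{H}. If $\De\le1$, assume also that the $p_j/L$ stay in a compact subset of
\[
\big(-\chi(\tfrac12-D_*),\ D_*+\chi(\tfrac12-D_*)\big).
\]
Then, for $L$ large, \eqref{BE} has exactly one real solution, and $\xi'>0$ on $\R$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:exist} gives existence, and also uniqueness when $\De\le0$. In that
case $\xi'\ge k_{\zeta/2}>0$. So let $\De>0$.

The $s_a$ stay in a compact subset of the range of $\xi_0$ at density $D_*$. By
Corollary~\ref{cor:lead}, all roots lie in a fixed compact set, and the coordinates of two
solutions differ by $O(1/L)$. Hence $\xi_\mu'(\mu_a)=\rho(\mu_a)+O(1/L)>0$ for every $\mu$ on
the segment joining two solutions. Since $\widehat K\ge0$, the right side of \eqref{hess} is
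positive definite along this segment. Both ends are critical points of $S$, so they coincide.

If $\De>1$, then $\xi'>0$ everywhere by periodicity. Let $0<\De\le1$. As $g$ vanishes outside
a fixed compact set, $|w'|\le Ck_{\zeta/2}/L$. It remains to see that
$\rho\ge c\,k_{\zeta/2}$ on $\R$ for some $c>0$. By \eqref{Lieb}, the ratio
$\rho/k_{\zeta/2}$ converges at $\pm\infty$, uniformly in $L$. The limit is $1-2D$ if $\De=1$,
and $1-2\De\int\cosh(2\mu)\,\dd\nu_D$ if $\De<1$. In the second case we use
$D/2-\xi_0\le1/4-\xi_\infty$ on $[0,\infty)$ and integrate by parts twice:
\[
\int\cosh(2\mu)\,\dd\nu_D=D+4\int_0^q\sinh(2\mu)\Big(\frac D2-\xi_0\Big)\dd\mu
\le D-\frac12+\int_\R\cosh(2\mu)\rho_\infty\,\dd\mu=D-\frac12+\frac1{2\De}.
\]
In both cases the limit is at least $\De(1-2D)$, which stays away from $0$.
\end{proof}

\begin{remark}
The condition on the $p_j$ is the one used for uniqueness in \cite{Ko}. Monotonicity on all
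of $\R$ is stated there without it, but some such condition is needed. Take $\De=1$, $n=1$
and $p_1=L/2$, which Proposition~\ref{prop:exist} allows. The particle $y=\la_{h_1}$
satisfies $\xi(y)=\xi_0(+\infty)-1/2L$, so $\int_y^\infty\rho=O(1/L)$. Since
$\rho\ge c\,k_{1/2}$, we get $y\ge c'L$, and then $\xi'(y)\le k_{1/2}(y)-K(0)/L<0$. The
expansion below needs no such condition.
\end{remark}

\subsection{The expansion to all orders}\label{sec:all}

Assume \eqref{H} and consider any real solution. Put $t_a=(a-\frac{N+1}2)/L$ for
$1\le a\le N$. For $L$ large, the equation $\xi(x_a)=t_a$ has exactly one real solution
$x_a$: every solution lies in a fixed compact set, on which $\xi$ is increasing. The roots
are thus the $x_a$, with each hole $x_{h_j}$ replaced by the particle $y_j=\la_{h_j}$.

Let $\mathsf K_qu(\la)=\int_{-q}^qK(\la-\mu)u(\mu)\,\dd\mu$. On $L^2([-q,q])$ we have
$\id+\mathsf K_q\ge1$ if $\De\ge0$, and $\id+\mathsf K_q\ge1-\|K\|_1$ if $\De<0$. The relation
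$u=f-\mathsf K_qu$ then shows that $(\id+\mathsf K_q)^{-1}$ is bounded, uniformly in $L$, on
bounded holomorphic functions on $\mathcal S$. The dressed phase and the resolvent kernel are
\[
\varphi(\cdot,\mu)=(\id+\mathsf K_q)^{-1}\frac{\theta(\cdot-\mu)}{2\pi},\qquad
R_q(\cdot,\mu)=(\id+\mathsf K_q)^{-1}K(\cdot-\mu).
\]
We write $B_m$ for the Bernoulli polynomials, $\mathcal D=\rho(\mu)^{-1}\partial_\mu$ and
$W=Lw$.

\begin{theorem}\label{thm:exp}
Under \eqref{H}, for every $r\ge1$ and uniformly on $\mathcal S$,
\[
\xi-\xi_0=\sum_{k=1}^r\frac{\xi_k}{L^k}+O(L^{-r-1}).
\]
The $\xi_k$ are holomorphic and uniformly bounded on $\mathcal S$. They depend on $L$ only
through $D$, the $y_j$ and the $x_{h_j}$. The first two are
\[
\xi_1(\la)=\sum_{j=1}^n\big(\varphi(\la,x_{h_j})-\varphi(\la,y_j)\big),\qquad
\xi_2(\la)=\frac1{2\rho(q)}\sum_\pm\pm R_q(\la,\pm q)\Big(\xi_1(\pm q)^2-\frac1{12}\Big),
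\]
and all of them are determined by iterating
\begin{equation}\label{rec}
W(\la)=\xi_1(\la)+\sum_{m=2}^r\frac{L^{1-m}}{m!}
\bigg[\mathcal D^{m-2}\Big(B_m\big(\tfrac12-W(\mu)\big)\frac{R_q(\la,\mu)}{\rho(\mu)}\Big)
\bigg]_{\mu=-q}^{\mu=q}+O(L^{-r}).
\end{equation}
\end{theorem}

\begin{proof}
Let $f$ be holomorphic, with $f'$ bounded, on a fixed strip around $\R$. We claim that
\begin{equation}\label{sum}
\frac1L\sum_{a=1}^Nf(x_a)=\int_{-q}^q\big(f\rho-f'w\big)\,\dd\mu
+\sum_{m=2}^r\frac{L^{-m}}{m!}
\Big[\mathcal D^{m-2}\big(B_m(\tfrac12-W)\,\mathcal Df\big)\Big]_{-q}^q+O(L^{-r-1}),
\end{equation}
where the error depends on $f$ only through the bound on $f'$.

By \eqref{xi0int} and \eqref{pos}, $\xi_0^{-1}$ is holomorphic on a complex neighbourhood of
$[-D/2,D/2]$ of fixed width. On a smaller such neighbourhood, put $\Phi=f\circ\xi_0^{-1}$ and
$v=w\circ\xi_0^{-1}=O(1/L)$. The point $z=\xi_0(x_a)$ solves $z+v(z)=t_a$. Lagrange's
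inversion theorem \cite[\S7.32]{WW} gives
\[
f(x_a)=\sum_{k\ge0}\phi_k(t_a),\qquad\phi_0=\Phi,\qquad
\phi_k=\frac{(-1)^k}{k!}\,\partial^{k-1}(v^k\Phi')\quad(k\ge1).
\]
By Cauchy's estimates, for $k\ge1$ the function $\phi_k$ and each of its derivatives are
$O((C/L)^k)$ on $[-D/2,D/2]$. We may thus drop the terms with $k>r$. To the others we apply
the Euler--Maclaurin formula for midpoints,
\[
\frac1L\sum_a\phi(t_a)=\int_{-D/2}^{D/2}\phi
+\sum_{j=2}^r\frac{B_j(1/2)}{j!\,L^j}\big[\phi^{(j-1)}\big]_{-D/2}^{D/2}
+O\big(L^{-r-1}\|\phi^{(r+1)}\|_\infty\big).
\]
The integrals of $\phi_0$ and $\phi_1$ give the integral in \eqref{sum}. Since $B_0=1$ and
$B_1(1/2)=0$, the other terms are, for $j+k\ge2$,
\[
\frac{B_j(1/2)}{j!\,k!\,L^{j+k}}\big[\partial^{j+k-2}\big((-Lv)^k\Phi'\big)\big]_{-D/2}^{D/2}
=O(L^{-j-k}).
\]
Grouping those with $j+k=m$ and using
$\sum_j\binom mjB_j(\frac12)u^{m-j}=B_m(\frac12+u)$ proves \eqref{sum}.

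Now take $f(\mu)=\theta(\la-\mu)/2\pi$ with $\la\in\mathcal S$, so that
$f'(\mu)=-K(\la-\mu)$. By \eqref{xi} and \eqref{xi0int},
\[
w(\la)=\int_{-q}^qf\rho\,\dd\mu-\frac1L\sum_af(x_a)
+\frac1L\sum_j\big(f(x_{h_j})-f(y_j)\big).
\]
Insert \eqref{sum}, move $\int f'w=-\mathsf K_qw$ to the left, and apply
$L(\id+\mathsf K_q)^{-1}$. The result is \eqref{rec}.

We finish by induction. Suppose that $W$ has been expanded on $\mathcal S$ with error
$O(L^{1-r})$; for $r=1$ this is Corollary~\ref{cor:lead}. By Cauchy's estimates, the same
holds for its derivatives at $\pm q$. The sum in \eqref{rec} is a polynomial in these
derivatives, with bounded coefficients and an overall factor $1/L$. Substitution therefore
expands $W$ with error $O(L^{-r})$ and defines $\xi_r$. The formula for $\xi_2$ follows from
$B_2(\frac12-u)=u^2-\frac1{12}$.
\end{proof}

\begin{remark}
The counting function of \cite{Ko} is $\xi+(N+1)/2L$. With this shift, $\xi_1$ and $\xi_2$
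agree with the coefficients found there. Lagrange's formula with $f(\mu)=\mu$ also expands
the endpoints $\xi^{-1}(\pm D/2)$.

One may expand instead around $D=(N-\mathfrak s)/L\le1/2$, for a fixed integer $\mathfrak s$.
Replace $\xi$ by $\xi+\mathfrak s/2L$, and count particles and holes relative to
$\{1,\dots,N-\mathfrak s\}$. Since $\xi_0$ is Lipschitz in $D$, \eqref{fix} shows that $w$ is
still $O(1/L)$ on bounded parts of $\mathcal S$. The proof then goes through. The only changes
are that the numbers of particles and holes differ by $\mathfrak s$, and that $\xi_1$ gains the
term $\frac{\mathfrak s}2(\id+\mathsf K_q)^{-1}1$, which may make it unbounded as
$\mathrm{Re}\,\la\to\pm\infty$ when $\De>1$.
\end{remark}

\section{Application to the densification of the roots}\label{sec:dens}

This section uses only Lemma~\ref{lem:xi0} and Corollary~\ref{cor:lead}. In particular,
\eqref{H} is not assumed.

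\begin{theorem}\label{thm:dens}
Let $\De>-1$ and $N\le L/2$. Every real solution of \eqref{BE} with $n$ particle-hole pairs
satisfies
\begin{equation}\label{kol}
\sup_{\la\in\R}\Big|\frac1L\#\{a:\la_a\le\la\}-\nu_{N/L}\big((-\infty,\la]\big)\Big|
\le C\,\frac{n+1}L ,
\end{equation}
where $C$ depends only on $\De$ and, if $\De>1$, on $C_0$. If $L\to\infty$,
$N/L\to D_*\in[0,1/2]$ and $n=o(L)$, then for every bounded continuous $f$ on $\R$,
\[
\frac1L\sum_{a=1}^Nf(\la_a)\longrightarrow\int f\,\dd\nu_{D_*}.
\]
\end{theorem}

\begin{proof}
Let $\alpha=\max_a|\xi_0(\la_a)-s_a|$, which is at most $C(n+1)/L$ by
Corollary~\ref{cor:lead}. As $\xi_0$ is strictly increasing,
\[
\#\{a:s_a\le\xi_0(\la)-\alpha\}\le\#\{a:\la_a\le\la\}\le\#\{a:s_a\le\xi_0(\la)+\alpha\}.
\]
For every $t$, the number $\frac1L\#\{a:s_a\le t\}$ is within $(n+\frac12)/L$ of the length of
$[-D/2,D/2]\cap(-\infty,t]$. This length is $1$-Lipschitz in $t$, and at $t=\xi_0(\la)$ it
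equals $\nu_D((-\infty,\la])$. This proves \eqref{kol}.

By Lemma~\ref{lem:xi0}, the same expression shows that $\nu_D((-\infty,\la])$ is continuous in
$D$. So the distribution functions of $\frac1L\sum_a\delta_{\la_a}$ converge pointwise to that
of $\nu_{D_*}$. The total masses converge as well, and hence the measures converge weakly.
\end{proof}

The case $n=0$ is the theorem of the Introduction.

\section*{Conclusion}

Condensation follows from the monotonicity of the limiting counting function and the bound
$\|K\|_1\le1$, together with a local estimate when $\|K\|_1=1$. The monotonicity of the
finite-volume counting function, which is the main obstacle in \cite{Ko}, comes out as a
consequence. The non-linear integral equation used there is not needed, and we have not
restated it.

For $-1<\De\le1$ and $N/L\to1/2$, we obtain condensation at rate $1/L$ for every real solution.
As in \cite{Ko}, we prove no all-order expansion in this regime, and no uniqueness when
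$0<\De\le1$.

\end{document}
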